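\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FL}{\mathrm{FL}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nexp}{\textup{\textsc{NExpTime}}}
\newcommand{\Tower}{\textup{\textsc{Tower}}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Max}{\mathrm{Max}}

\title{Fluted logic with generalized quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that fluted logic with any collection of monadic generalized quantifiers reduces to one-variable logic with the same quantifiers and the quantifier ``exactly one''. It follows that fluted logic with Presburger quantifiers is decidable. We prove that its $k$-variable fragment is $(k-1)$-\Nexp-complete for every $k\geq 2$. The lower bound holds for the H\"artig quantifier alone and, over finite structures, for every Presburger quantifier that goes beyond threshold and modulo counting.
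\end{abstract}

\section{Introduction}

In plain terms, a formula is fluted if the arguments of each of its atoms are the most recently quantified variables, listed in the order in which they were quantified. This restriction, which originates in the work of Quine \cite{Quine}, makes sense for quantifiers other than $\exists$ and $\forall$. For example, ``every lecturer recommends to most students more novels than textbooks'' has the fluted rendering
\begin{multline*}
\forall x_1 \Bigl(L(x_1) \to \mathsf{Most}\,x_2 \bigl(S(x_2),\\
\mathsf{More}\,x_3\,(N(x_3)\land R(x_1,x_2,x_3),\ T(x_3)\land R(x_1,x_2,x_3))\bigr)\Bigr).
\end{multline*}
The subject of this article is the satisfiability problem for sentences of this kind.

The ability to compare cardinalities is a well-known cause of undecidability. Two-variable logic becomes undecidable when it is extended with the H\"artig quantifier, which states that two sets have the same size \cite{GOR}. Both two-variable logic and the guarded fragment become undecidable when they are extended with percentage quantifiers \cite{BOPT}. Positive results have been obtained for restricted two-variable formalisms \cite{BBR,BOPT,BLPT}. The one closest to fluted logic is due to Baader, Bednarczyk and Rudolph \cite{BBR}: the description logic $\mathcal{ALCSCC}^{++}$, which has Boolean combinations of roles and Presburger constraints but no inverse roles, is \Nexp-complete over finite structures.

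For the full fluted logic $\FL$ the following is known. Pratt-Hartmann, Szwast and Tendera \cite{PST} proved that its $k$-variable fragment $\FL^k$ is $\lfloor k/2\rfloor$-\Nexp-hard for $k\geq 2$, and that it is in $(k-2)$-\Nexp{} for $k\geq 3$ in the absence of equality. Pratt-Hartmann \cite{PH} proved that $\FL^k$ with counting quantifiers is in $(k-1)$-\Nexp, and Kojelis \cite{Kojelis} extended decidability to periodic counting. These quantifiers compare a cardinality with a constant, possibly modulo another constant. As far as we know, it has been open whether fluted logic remains decidable when cardinalities can be compared with each other.

Our first result answers this question for all monadic generalized quantifiers at once. Every fluted sentence can be effectively turned into a \emph{one-variable} sentence that is satisfiable over the same domains and uses the same quantifiers, together with ``exactly one'' if equality is present. Thus a collection of quantifiers can be added to fluted logic without losing decidability precisely when this holds for one-variable logic. In particular, we may add all Presburger quantifiers, and these include the H\"artig, majority and percentage quantifiers.

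The reduction costs one exponential for each variable, and our second result is that this cost is unavoidable. With Presburger quantifiers, both satisfiability and finite satisfiability of $\FL^k$ are $(k-1)$-\Nexp-complete for every $k\geq 2$. Hardness holds already for the H\"artig quantifier without equality. For $k\geq 3$ this quantifier therefore makes $\FL^k$ strictly harder; for instance, it raises $\FL^3$ from \Nexp{} to $2$-\Nexp. Finally, we show that over finite structures the same lower bound holds for \emph{every} Presburger quantifier that cannot be expressed by threshold and modulo counting.

The proofs build on several earlier ideas. The reduction eliminates variables one at a time, as in \cite{PST,PH}. It depends on the fact that, in logics with ordered arguments, the facts of maximal arity about different tuples can be chosen independently; this is also the basis of the model constructions in \cite{Jaakkola}. Giving the same facts to tuples of the same type is the homogeneity technique of Kojelis \cite{Kojelis}, and Hella and Kuusisto \cite{HK} replaced quantified accessibility relations by unary predicates in Boolean modal logic. Our lower bound uses nested binary counters that can be read from two sides, as does that of \cite{PST}. There each exponential costs two variables. We get by with one, because we only ever certify that two numbers are \emph{different}. A certificate is a position at which they differ, as in the colouring of shift graphs by Erd\H{o}s and Hajnal \cite{EH}. The existence of all the numbers that we need is then enforced by the pigeonhole principle.

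\section{Generalized quantifiers}

Vocabularies are finite and relational, and they may contain nullary symbols. Domains are non-empty, and the domain of $\mathfrak{A}$ is denoted by $A$. Two sentences are \textbf{satisfiable over the same domains} if, for every set $A$, one of them has a model with domain $A$ exactly when the other one does. We write $[N]$ for $\{0,\dots,N-1\}$ and $\oplus$ for exclusive or. The class $k$-\Nexp{} consists of the problems solvable nondeterministically in time $k$-fold exponential in a polynomial.

\begin{definition}[\cite{Lindstrom}]
A \textbf{monadic quantifier} of width $r$ is an isomorphism-closed class $Q$ of structures $(A,X_1,\dots,X_r)$ with $X_1,\dots,X_r\subseteq A$. The formula $Qx(\varphi_1,\dots,\varphi_r)$ is true under an assignment if $(A,X_1,\dots,X_r)\in Q$, where $X_i$ is the set of values of $x$ that satisfy $\varphi_i$ under that assignment. We call $\varphi_1,\dots,\varphi_r$ the \textbf{arguments} of the quantifier.
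\end{definition}

Examples are $\exists$, $\forall$, the quantifier $\exists^{=1}$, and the \textbf{H\"artig quantifier} $\I$, which has width two and states that $|X_1|=|X_2|$. Note that $\exists x\,\neg P(x)\land \I x(P(x),\top)$ has only infinite models, so we have to distinguish satisfiability from finite satisfiability.

\begin{definition}
A \textbf{Presburger quantifier} is given by a Boolean combination of inequalities and congruences
\[
a_0+\sum_i a_i z_i\ \leq\ b_0+\sum_i b_i z_i,\qquad\qquad z_i\equiv c \pmod q,
\]
where each $z_i$ denotes the cardinality of some $X_l$ or of $A$, and the constants are natural numbers written in binary. Inequalities are evaluated in cardinal arithmetic, and congruences are false of infinite cardinals. The set of all Presburger quantifiers is denoted by $\cP$.
\end{definition}

By quantifier elimination, every condition on finite cardinalities that is definable in Presburger arithmetic can be written in this way.

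The sets $X_1,\dots,X_r$ divide the domain into $d=2^r$ cells. Over finite domains a Presburger quantifier is thus determined by a Presburger-definable set $S\subseteq\N^d$ of vectors of cell sizes. Let $e_1,\dots,e_d$ be the unit vectors. We call the quantifier \textbf{periodic} if there is $q\geq 1$ such that
\[
z\in S\iff z+qe_i\in S\qquad\text{whenever } z_i\geq q.
\]
This holds exactly when $S$ is a Boolean combination of threshold and modulo conditions on single cells. The H\"artig quantifier, the majority quantifier and the quantifiers ``at least $p$ per cent'' with $0<p<100$ are not periodic.

\section{Fluted logics and their complexities}

Throughout, $\cQ$ is a set of monadic quantifiers. We regard $\exists$ and $\forall$ as members of every such set.

\begin{definition}
The fluted formulas of \textbf{level} $\ell\geq 0$ over $\cQ$ are defined as follows.
\begin{enumerate}
\item If $R$ has arity $a\leq\ell$, then $R(x_{\ell-a+1},\dots,x_\ell)$ is an atom of level $\ell$. If $\ell\geq 2$, then so is $x_{\ell-1}=x_\ell$.
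\item Formulas of level $\ell$ include $\top$ and are closed under Boolean connectives.
\item If $Q\in\cQ$ has width $r$ and $\varphi_1,\dots,\varphi_r$ have level $\ell+1$, then $Qx_{\ell+1}(\varphi_1,\dots,\varphi_r)$ has level $\ell$.
\end{enumerate}
The logic $\FL(\cQ)$ consists of the formulas of level $0$, and $\FL^k(\cQ)$ consists of those that use only the variables $x_1,\dots,x_k$.
\end{definition}

We omit set braces, writing for instance $\FL^k(\I)$. A sentence of the one-variable logic $\FL^1(\cQ)$ is a Boolean combination of nullary atoms and of quantifiers applied to Boolean combinations of nullary and unary atoms. Table~\ref{tab:results} summarizes our complexity results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Logic & Models & Complete for\\
\hline
$\FL(\cP)$ & finite or arbitrary & \Tower\\
$\FL^k(\cP)$ & finite or arbitrary & $(k-1)$-\Nexp\\
$\FL^k(\I)$ without equality & finite or arbitrary & $(k-1)$-\Nexp\\
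$\FL^k(Q)$, $Q\in\cP$ not periodic & finite & $(k-1)$-\Nexp\\
\hline
\end{tabular}
\caption{Complexity of satisfiability, for every fixed $k\geq 2$.}
\label{tab:results}
\end{table}

\section{Normal forms and the reduction to one variable}

We begin with the usual normal form.

\begin{definition}
Let $m\geq 1$. A sentence is \textbf{$m$-normal} if it has the form $\forall x_1\dots\forall x_m\,\Phi$, where $\Phi$ is a Boolean combination of atoms of level $m$ and formulas $Qx_{m+1}(\gamma_1,\dots,\gamma_r)$ whose arguments are quantifier-free and of level $m+1$.
\end{definition}

\begin{lemma}\label{lem:normal}
Every sentence of $\FL^{m+1}(\cQ)$ can be converted in polynomial time into an $m$-normal sentence that is satisfiable over the same domains.
\end{lemma}
\begin{proof}
Take an innermost quantified subformula $\psi$, and let $\ell\leq m$ be its level. Replace it by $S(x_1,\dots,x_\ell)$, where $S$ is fresh, and record the formula $S(x_1,\dots,x_\ell)\leftrightarrow\psi$ with all indices raised by $m-\ell$. Repeat this until only a Boolean combination of nullary atoms remains. Let $\Phi$ be its conjunction with the recorded formulas.
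\end{proof}

Fix an $m$-normal sentence $\varphi=\forall x_1\dots\forall x_m\,\Phi$. A \textbf{type} is a truth assignment $\pi$ to all atoms of level $m$ over the vocabulary of $\varphi$, and we identify it with a conjunction of literals. Each $m$-tuple in a structure has a type, and this type does not depend on the relations of arity $m+1$.

For every type $\pi$ and every $(m+1)$-ary symbol $R$ of $\varphi$, take a fresh $m$-ary symbol $R_\pi$. For $m=1$ take also a fresh unary symbol $C_\pi$. Let $\Phi_\pi$ be obtained from $\Phi$ in three steps.
\begin{enumerate}
\item Replace each atom that lies outside the quantifiers by its value under $\pi$.
\item Replace each atom $R(x_1,\dots,x_{m+1})$ by $R_\pi(x_2,\dots,x_{m+1})$. If $m=1$, replace also $x_1=x_2$ by $C_\pi(x_2)$.
\item Lower all indices by one.
\end{enumerate}
The last step is possible because $x_1$ no longer occurs. The result is a fluted formula of level $m-1$.

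\begin{lemma}\label{lem:step}
If $m\geq 2$, then $\varphi$ can be converted in exponential time into an $(m-1)$-normal sentence that is satisfiable over the same domains.
\end{lemma}
\begin{proof}
For each type $\pi$ take a fresh $(m-1)$-ary symbol $P_\pi$, and let $\varphi'$ be
\[
\forall x_1\dots\forall x_{m-1}\bigwedge_\pi\Bigl(\forall x_m\bigl(\pi\to P_\pi(x_2,\dots,x_m)\bigr)\ \land\ \bigl(P_\pi(x_1,\dots,x_{m-1})\to\Phi_\pi\bigr)\Bigr).
\]
This sentence is $(m-1)$-normal and has size $2^{O(|\varphi|)}$.

Suppose that $\mathfrak{A}\models\varphi$. Let $P_\pi$ hold of $\bar u\in A^{m-1}$ if some tuple $a\bar u$ has type $\pi$. In that case choose one such $a$, and for all $R$ and $b$ let $R_\pi(\bar u b)$ hold exactly when $R(a\bar u b)$ does. Every argument of a quantifier in $\Phi_\pi(\bar u)$ now defines the same set as the corresponding argument in $\Phi(a\bar u)$. Since $\Phi(a\bar u)$ is true and $a\bar u$ has type $\pi$, also $\Phi_\pi(\bar u)$ is true. Hence the expanded structure satisfies $\varphi'$.

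Conversely, suppose that $\mathfrak{A}\models\varphi'$. The $(m+1)$-ary symbols of $\varphi$ do not occur in $\varphi'$. Let $R(a\bar u b)$ hold exactly when $R_\pi(\bar u b)$ does, where $\pi$ is the type of $a\bar u$. For such a tuple $P_\pi(\bar u)$ is true, and hence so is $\Phi_\pi(\bar u)$. Corresponding arguments again define the same sets, so $\Phi(a\bar u)$ is true.
\end{proof}

\begin{lemma}\label{lem:last}
If $m=1$, then $\varphi$ can be converted in exponential time into a sentence of $\FL^1(\cQ\cup\{\exists^{=1}\})$ that is satisfiable over the same domains.
\end{lemma}
\begin{proof}
We use the sentence
\[
\bigwedge_\pi\Bigl(\exists x_1\,\pi\ \to\ \bigl(\exists^{=1}x_1\,C_\pi(x_1)\land\forall x_1(C_\pi(x_1)\to\pi)\land\Phi_\pi\bigr)\Bigr).
\]
Given a model of $\varphi$, choose an element $a_\pi$ of each realized type $\pi$. Put $C_\pi=\{a_\pi\}$ and $R_\pi=\{b\mid R(a_\pi,b)\}$. Then $\Phi_\pi$ has the same truth value as $\Phi(a_\pi)$, so the displayed sentence holds.

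Conversely, take a model of the displayed sentence. For an element $a$ of type $\pi$, let $a_\pi$ be the member of $C_\pi$, and let $h_a$ be the permutation that exchanges $a$ with $a_\pi$ and fixes everything else. Let $R(a,b)$ hold exactly when $R_\pi(h_a(b))$ does. The permutation $h_a$ preserves the unary predicates of $\varphi$, since $a$ and $a_\pi$ have the same type. Moreover, $a=b$ if and only if $C_\pi(h_a(b))$. Thus $h_a$ maps the set defined by each argument in $\Phi(a)$ onto the set defined by the corresponding argument in $\Phi_\pi$. Quantifiers are closed under isomorphism, and so $\Phi(a)$ is true.
\end{proof}

Applying Lemma~\ref{lem:normal}, then Lemma~\ref{lem:step} $k-2$ times, and finally Lemma~\ref{lem:last}, we obtain the main theorem of this section.

\begin{theorem}\label{thm:collapse}
Let $k\geq 2$. Every sentence of $\FL^k(\cQ)$ can be converted in $(k-1)$-fold exponential time into a sentence of $\FL^1(\cQ\cup\{\exists^{=1}\})$ that is satisfiable over the same domains. The algorithm is uniform in $k$ and does not depend on the meaning of the quantifiers.
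\end{theorem}

In the other direction, $\exists^{=1}x_1\gamma(x_1)$ is equivalent to the fluted sentence
\[
\exists x_1\bigl(\gamma(x_1)\land\forall x_2(\gamma(x_2)\to x_1=x_2)\bigr).
\]
This gives an exact criterion for decidability.

\begin{corollary}\label{cor:criterion}
Satisfiability is decidable for $\FL(\cQ)$ if and only if it is decidable for $\FL^1(\cQ\cup\{\exists^{=1}\})$. The same holds for finite satisfiability.
\end{corollary}

For finite structures the criterion can be stated in terms of arithmetic. Given $R\subseteq\N^r$, let $Q_R$ state that $(|X_1|,\dots,|X_r|)\in R$.

\begin{corollary}\label{cor:arith}
Let $R_1,\dots,R_s$ be relations on $\N$. Finite satisfiability is decidable for $\FL(\I,Q_{R_1},\dots,Q_{R_s})$ if and only if the existential theory of $(\N,0,1,+,R_1,\dots,R_s)$ is decidable.
\end{corollary}
\begin{proof}
We use Corollary~\ref{cor:criterion}. Once its nullary atoms have been given values, a one-variable sentence is a quantifier-free condition on the numbers of elements of each type, whose sum must be positive.

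Conversely, by adding variables we can write any existential sentence so that its atoms have the forms $x=0$, $x=1$, $x=y$, $x+y=z$ and $R_i(\bar x)$, with $x$ and $y$ distinct in each sum. Represent the variables by the sizes of pairwise disjoint unary predicates. The atoms are then expressed by $\neg\exists$, $\exists^{=1}$, $\I$ and $Q_{R_i}$; a sum is expressed by applying $\I$ to a union.
\end{proof}

For example, fluted logic with the H\"artig quantifier and the quantifier ``$|X_1|$ divides $|X_2|$'' has a decidable finite satisfiability problem, since the existential theory of addition and divisibility is decidable \cite{Lipshitz}.

\begin{remark}
It is essential that the quantifiers are monadic. If we may compare numbers of \emph{pairs}, then finite satisfiability is undecidable with two variables. Indeed, let $P'(x_1,x_2)$ be defined to hold exactly when $P(x_1)$ does. The formulas $P'(x_1,x_2)\land S(x_2)$ and $x_1=x_2\land T(x_2)$ are satisfied by equally many pairs if and only if $|P|\cdot|S|=|T|$. As in Corollary~\ref{cor:arith}, we can then express arbitrary Diophantine equations, whose solvability is undecidable \cite{Matiyasevich}.
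\end{remark}

\section{Fluted logic with Presburger quantifiers}

To get an upper bound from Theorem~\ref{thm:collapse}, we need one for a single variable. Kuncak and Rinard \cite{KR} proved that satisfiability is in \textsc{NP} for QFBAPA, the language of quantifier-free Presburger constraints on the cardinalities of Boolean combinations of finite sets. We extend this to infinite sets.

\begin{lemma}\label{lem:np}
Satisfiability and finite satisfiability of $\FL^1(\cP)$ are in \textup{\textsc{NP}}.
\end{lemma}
\begin{proof}
Guess the values of the nullary atoms. Over finite domains the sentence is now a QFBAPA formula, which settles finite satisfiability.

For satisfiability, let $\Gamma$ consist of $\top$ and all arguments of quantifiers in the sentence. We write $\forall x\,\gamma$ as $\neg\exists x\neg\gamma$, so that the sentence is a Boolean combination of inequalities and congruences in the cardinalities $|\gamma|$, $\gamma\in\Gamma$. Consider a model. For each $\gamma\in\Gamma$ with $|\gamma|$ infinite, choose a type that implies $\gamma$ and is realized $|\gamma|$ times; one exists because there are finitely many types. Delete all elements whose type is realized infinitely often but was not chosen. Then resize the chosen types so that their cardinalities are among $\aleph_0,\dots,\aleph_{|\Gamma|}$ and keep their relative order. The finite cardinalities $|\gamma|$ are unchanged, and the infinite ones remain infinite and keep their relative order. Hence no inequality or congruence changes its truth value.

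An algorithm can therefore guess at most $|\Gamma|$ infinitely realized types and the indices of their alephs. This determines $|\gamma|$ for each $\gamma$ implied by one of these types. It also determines the truth value of each inequality or congruence in which such a $|\gamma|$ occurs with a non-zero coefficient. What remains is a QFBAPA formula about the finitely many other elements.
\end{proof}

Since $\exists^{=1}\in\cP$, Theorem~\ref{thm:collapse} and Lemma~\ref{lem:np} give the following.

\begin{theorem}\label{thm:upper}
For every $k\geq 2$, satisfiability and finite satisfiability of $\FL^k(\cP)$ are in $(k-1)$-\Nexp.
\end{theorem}

The algorithm is uniform in $k$, and $\FL$ is already \Tower-hard by \cite{PST}. (See \cite{Schmitz} for the class \Tower.)

\begin{corollary}
Satisfiability and finite satisfiability of $\FL(\cP)$ are \Tower-complete.
\end{corollary}

\section{Lower bound for the H\"artig quantifier}\label{sec:lower}

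In this section we match Theorem~\ref{thm:upper}, using only the quantifier $\I$ and no equality. The case $k=2$ is covered by the \Nexp-hardness of $\FL^2$, which has the finite model property \cite{PST}. So fix $k\geq 3$. Given $n\geq 1$, put
\[
N_1=2^n,\qquad N_{j+1}=2^{N_j}.
\]
A member of $[N_j]$ is a \textbf{$j$-number}. For $j\geq 2$, the bit positions of a $j$-number are exactly the $(j-1)$-numbers. Our aim is to describe a torus of side $N_{k-1}$. All sentences below have size polynomial in $n$, because the number of gadgets that we use depends only on $k$.

We adopt two conventions. First, we write variables as $x,y,z,\bar t$; in each sentence they stand for $x_1,x_2,\dots$ in the order of quantification. Secondly, we allow an atom to have \emph{any} block of consecutive variables as its arguments. If an atom $P(\bar t)$ occurs in the scope of further variables $\bar y$, then it can be replaced by $P'(\bar t,\bar y)$, where $P'$ is a fresh symbol governed by the fluted axiom
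\[
\forall\bar t\,\bigl((P(\bar t)\to\forall\bar y\,P'(\bar t,\bar y))\land(\neg P(\bar t)\to\forall\bar y\,\neg P'(\bar t,\bar y))\bigr).
\]
This does not increase the number of variables.

\medskip

We first explain how numbers are attached to tuples. For each $j\leq k-1$, every element $a$ will carry a $j$-number $v_j(a)$. Let $f\colon A^\ell\to[N_j]$.
\begin{itemize}
\item If $j=1$, a \textbf{left code} of $f$, and likewise a \textbf{right code}, is a list of $n$ atoms whose truth values at $\bar t$ are the bits of $f(\bar t)$.
\item If $j\geq 2$, a \textbf{left code} of $f$ is an atom $\lambda(z,\bar t)$ that is true exactly when the bit of $f(\bar t)$ in position $v_{j-1}(z)$ is $1$. A \textbf{right code} is an atom $\rho(\bar t,z)$ with the same property.
\end{itemize}
These atoms need not contain all of the variables $\bar t$. Thus a left code of $f$ is also a left code of $(\bar t,\bar y)\mapsto f(\bar t)$, and a right code of $f$ is also a right code of $(\bar y,\bar t)\mapsto f(\bar t)$. We use this repeatedly.

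Fix symbols $V_j^L$ and $V_j^R$ for $1\leq j\leq k-1$. They are binary if $j\geq 2$, and both denote the same list of $n$ unary symbols if $j=1$. A structure is \textbf{$j$-numbered} if, for $i=1,\dots,j$, the symbols $V_i^L$ and $V_i^R$ are a left and a right code of a \emph{surjective} function $v_i\colon A\to[N_i]$. Every structure is $0$-numbered. In a $(j-1)$-numbered structure, a code of a function into $[N_j]$ determines that function.

The next lemma provides our two basic gadgets. Each gadget comes with its own auxiliary symbols. We say that its axioms \emph{can be met} in a structure if some interpretation of these auxiliary symbols makes them true.

\begin{lemma}\label{lem:gadgets}
Let $1\leq j\leq k-1$ and $\ell\geq 1$. There are universal axioms with at most $k$ variables that have the following properties in every $(j-1)$-numbered structure.
\begin{enumerate}
\item[\textup{(a)}] \textup{(Registers.)} Suppose that $\ell+j\leq k$. For symbols $F^L,F^R$ there are axioms that can be met if and only if $F^L$ and $F^R$ are a left and a right code of one function $A^\ell\to[N_j]$.
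\item[\textup{(b)}] \textup{(Tests.)} Suppose that $\ell+j\leq k+1$. For $\lambda$, $\rho$ and an $\ell$-ary symbol $D$ there are axioms such that, whenever $\lambda$ is a left code of $f\colon A^\ell\to[N_j]$ and $\rho$ is a right code of $g\colon A^\ell\to[N_j]$, they can be met if and only if $D(\bar t)$ implies $f(\bar t)\neq g(\bar t)$ for all $\bar t$.
\end{enumerate}
\end{lemma}

We speak of an $(\ell,j)$-register and of an $(\ell,j)$-test for $f\neq g$. A test is \textbf{exact} in a structure if $D$ holds of all the tuples on which $f$ and $g$ differ.

\begin{proof}
We use induction on $j$. For $j=1$, a register is a single list of $n$ symbols of arity $\ell$, serving as both codes, and it needs no axioms. A test has the axiom
\[
\forall\bar t\,\Bigl(D(\bar t)\to\bigvee_{p<n}(\lambda_p\oplus\rho_p)\Bigr),
\]
which has $\ell\leq k$ variables.

Let $j\geq 2$ and write $v=v_{j-1}$. The function $v$ is surjective and has both a left and a right code.

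(a) Take an $(\ell+2,j-1)$-test $D(y,\bar t,z)$ for $v(y)\neq v(z)$. This is possible because $y$ is the first variable, $z$ is the last one, and $(\ell+2)+(j-1)\leq k+1$. Add the axiom
\[
\forall y\,\forall\bar t\,\forall z\,\bigl(\neg D(y,\bar t,z)\to(F^L(y,\bar t)\leftrightarrow F^R(\bar t,z))\bigr),
\]
which has $\ell+2\leq k$ variables. If the axioms hold, then $F^L(y,\bar t)$ and $F^R(\bar t,z)$ agree whenever $v(y)=v(z)$. So for each $\bar t$ they assign one and the same bit to each position, which means that they code a single function. Conversely, if they code a single function, then the axioms are met by making $D$ exact.

(b) Take an $\ell$-ary symbol $B$ and an $(\ell,j-1)$-register, whose function we call $p$. This is possible because $\ell+(j-1)\leq k$. Take also two $(\ell+1,j-1)$-tests:
\[
D_1(y,\bar t)\ \text{ for }\ v(y)\neq p(\bar t),\qquad D_2(\bar t,z)\ \text{ for }\ p(\bar t)\neq v(z).
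\]
The first uses the left code of $v$ and the right code of $p$, and the second uses the left code of $p$ and the right code of $v$. They are available because $(\ell+1)+(j-1)\leq k+1$. Add the axioms
\begin{align*}
&\forall y\,\forall\bar t\,\bigl(D(\bar t)\land\neg D_1(y,\bar t)\to(\lambda(y,\bar t)\leftrightarrow B(\bar t))\bigr),\\
&\forall\bar t\,\forall z\,\bigl(D(\bar t)\land\neg D_2(\bar t,z)\to(\rho(\bar t,z)\leftrightarrow\neg B(\bar t))\bigr),
\end{align*}
which have $\ell+1\leq k$ variables.

Suppose that the axioms hold and $D(\bar t)$ is true. Since $v$ is surjective, there is an element $a$ with $v(a)=p(\bar t)$. Both $D_1(a,\bar t)$ and $D_2(\bar t,a)$ are false. Hence $f(\bar t)$ and $g(\bar t)$ have opposite bits in position $p(\bar t)$.

Conversely, suppose that $f$ and $g$ differ on every tuple in $D$. For such a tuple let $p(\bar t)$ be a position at which they differ, and let $B(\bar t)$ be the bit of $f(\bar t)$ in that position. Choose $p$ and $B$ arbitrarily elsewhere, and make $D_1$ and $D_2$ exact. Then the axioms are met.
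\end{proof}

A \textbf{$j$-counter} consists of a $(1,j)$-register $F$, a second such register $F^+$, unary symbols $\Zero_F$ and $\Max_F$, and, if $j\geq 2$, a third such register $K_F$. Let $f$ be the function of $F$. The counter is \textbf{correct} if the following hold for every element $a$.
\begin{itemize}
\item The function of $F^+$ maps $a$ to $f(a)+1$ modulo $N_j$.
\item $\Zero_F(a)$ says that $f(a)=0$, and $\Max_F(a)$ says that $f(a)=N_j-1$.
\item If $j\geq 2$, the function of $K_F$ gives the carries: its bit in position $p$ at $a$ is $1$ exactly when all bits of $f(a)$ below position $p$ are $1$.
\end{itemize}

\begin{lemma}\label{lem:counter}
Let $1\leq j\leq k-1$. Consider $(j-1)$-numbered structures in which, if $j\geq 2$, the register $V_{j-1}$ is part of a correct counter. There are first-order axioms with at most $k$ variables that can be met in such a structure if and only if a given $j$-counter is correct.
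\end{lemma}
\begin{proof}
For $j=1$ the requirements are Boolean conditions on unary atoms. Let $j\geq 2$, and write $V=V_{j-1}$, $v=v_{j-1}$ and $K=K_F$. Take the axioms of the three registers. Take also a $(3,j-1)$-test $D(y,x,z)$ for $v(y)+1\neq v(z)$, where addition is modulo $N_{j-1}$. It uses the left code of $V^+$ and the right code of $V$, and it is available because $3+(j-1)\leq k+1$. Add the axioms
\begin{align*}
&\forall x\forall z\,\bigl(\Zero_V(z)\to K^R(x,z)\bigr),\\
&\forall y\forall x\forall z\,\bigl(\neg D(y,x,z)\land\neg\Zero_V(z)\to(K^R(x,z)\leftrightarrow(K^L(y,x)\land F^L(y,x)))\bigr),\\
&\forall x\forall z\,\bigl(F^{+,R}(x,z)\leftrightarrow(F^R(x,z)\oplus K^R(x,z))\bigr),\\
&\forall x\,\bigl((\Zero_F(x)\leftrightarrow\forall z\,\neg F^R(x,z))\land(\Max_F(x)\leftrightarrow\forall z\,F^R(x,z))\bigr).
\end{align*}
The first axiom sets the carry in position $0$. For a position $p\geq 1$, apply the second axiom to $y$ and $z$ with $v(y)=p-1$ and $v(z)=p$. The atom $D(y,x,z)$ is then false, so the carry in position $p$ is computed correctly from position $p-1$. The remaining axioms give the successor and the two extreme values. Conversely, a correct counter meets the axioms when $D$ is exact.
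\end{proof}

It remains to make the functions $v_j$ surjective. This is where we use the H\"artig quantifier. For the torus we need two coordinates, so we treat pairs of numbers.

\begin{lemma}\label{lem:all}
There is an equality-free sentence $\nu\in\FL^k(\I)$, containing counters $V_j$ and $W_j$ for $1\leq j\leq k-1$, with the following properties.
\begin{enumerate}
\item Every finite model of $\nu$ is $(k-1)$-numbered, and its counters are correct. For $2\leq j\leq k-1$, the functions $v_j,w_j$ of $V_j,W_j$ give a surjection $(v_j,w_j)\colon A\to[N_j]^2$.
\item The sentence $\nu$ has a finite model of even size in which all tests are exact.
\end{enumerate}
The quantifier $\I$ occurs in $\nu$ only in conjuncts $\forall x_1\,\I x_2(\gamma,\gamma')$ with quantifier-free arguments.
\end{lemma}
\begin{proof}
The sentence $\nu$ contains the axioms of all the counters. It also states that for every $x$ there is $y$ with $v_1(y)=v_1(x)+1$ modulo $N_1$, which is a Boolean condition on unary atoms. This makes $v_1$ surjective.

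Let $2\leq j\leq k-1$, and drop the index $j$ from $V_j,W_j,v_j,w_j$. Take $(2,j)$-tests $D_V(y,x)$ for $v(y)\neq v(x)$ and $D_W(y,x)$ for $w(y)\neq w(x)$. They are available because $2+j\leq k+1$. Abbreviate $\Max_V(x)\land K_W^L(y,x)$ by $\mu(y,x)$, and add the axioms
\begin{align}
&\forall y\,\I x\bigl(K_V^L(y,x)\land V^L(y,x),\ \ K_V^L(y,x)\land\neg V^L(y,x)\bigr),\label{h1}\\
&\forall y\,\I x\bigl(\mu(y,x)\land W^L(y,x),\ \ \mu(y,x)\land\neg W^L(y,x)\bigr),\label{h2}\\
&\forall y\,\I x\bigl(\neg D_V(y,x)\land\neg D_W(y,x),\ \ \Max_V(x)\land\Max_W(x)\bigr).\label{h3}
\end{align}

We prove the first property by induction on $j$. Consider a finite model that is $(j-1)$-numbered and whose $(j-1)$-counters are correct. By Lemma~\ref{lem:counter}, $V$ and $W$ are correct as well. For $0\leq p\leq N_{j-1}$, let $T_p$ be the set of elements $a$ such that all bits of $v(a)$ below position $p$ are $1$. Then $T_0=A$ and $T_{N_{j-1}}=\Max_V$. Applying \eqref{h1} to an element $y$ with $v_{j-1}(y)=p$ shows that $|T_{p+1}|=|T_p|/2$. Hence
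\[
|\Max_V|=|A|/2^{N_{j-1}}=|A|/N_j.
\]
The same argument inside $\Max_V$, using \eqref{h2}, gives $|\Max_V\cap\Max_W|=|A|/N_j^2$.

If $x$ and $y$ have the same image under $(v,w)$, then $D_V(y,x)$ and $D_W(y,x)$ are false. So by \eqref{h3} every fibre of $(v,w)$ has at most $|A|/N_j^2$ elements. The $N_j^2$ fibres cover $A$, and therefore none of them is empty. In particular $v$ is surjective and the model is $j$-numbered.

For the second property, let $A=\prod_{j=1}^{k-1}[N_j]^2$ and let $v_j,w_j$ be the coordinate projections. Make all counters correct and all tests exact, as in the proofs of Lemmas~\ref{lem:gadgets} and~\ref{lem:counter}. The bits of $v_j$ and $w_j$ are independent and uniformly distributed over $A$, which gives \eqref{h1} and \eqref{h2}. Both arguments in \eqref{h3} define a single fibre of $(v_j,w_j)$, and all fibres have the same size.
\end{proof}

We reduce from the following torus tiling problem. An instance consists of a finite set $T$ of tiles, relations $T_h,T_v\subseteq T^2$, a number $n$ in unary, and a word $t_0\dots t_{l-1}$ over $T$ with $1\leq l\leq n$. The question is whether the torus $[N_{k-1}]^2$ can be labelled with tiles so that horizontal neighbours are related by $T_h$, vertical neighbours are related by $T_v$, and the point $(i,0)$ has the tile $t_i$ for all $i<l$. This problem is $(k-1)$-\Nexp-hard by the standard encoding of Turing machines \cite[Section~6.1]{BGG}.

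\begin{lemma}\label{lem:tiling}
From an instance of the tiling problem we can compute in polynomial time an equality-free sentence $\varphi\in\FL^k(\I)$ that has a finite model if and only if the instance has a solution. In that case $\varphi$ has a finite model of even size. The quantifier $\I$ occurs in $\varphi$ only as described in Lemma~\ref{lem:all}.
\end{lemma}
\begin{proof}
Start with $\nu$, and write $V,W,v,w$ for $V_{k-1},W_{k-1},v_{k-1},w_{k-1}$. Besides the $(2,k-1)$-tests $D_V$ and $D_W$, take $(2,k-1)$-tests $D_V^+(y,x)$ for $v(y)+1\neq v(x)$ and $D_W^+(y,x)$ for $w(y)+1\neq w(x)$, with addition modulo $N_{k-1}$. Put
\[
H(y,x):=\neg D_V^+(y,x)\land\neg D_W(y,x),\qquad H'(y,x):=\neg D_V(y,x)\land\neg D_W^+(y,x).
\]
Using a unary symbol for each tile and unary symbols $S_0,\dots,S_{l-1}$, add universal axioms that state the following.
\begin{itemize}
\item Every element has exactly one tile.
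\item If $H(y,x)$, then the tiles of $y$ and $x$ are related by $T_h$. If $H'(y,x)$, then they are related by $T_v$.
\item $\Zero_V(x)\land\Zero_W(x)$ implies $S_0(x)$, and $S_i(y)\land H(y,x)$ implies $S_{i+1}(x)$ for $i<l-1$.
\item Every element of $S_i$ has the tile $t_i$.
\end{itemize}

In a finite model, choose for each point of the torus an element that is mapped to it by $(v,w)$, and give the point the tile of that element. The formula $H$ holds between the representatives of horizontal neighbours, and $H'$ holds between those of vertical neighbours. So this labelling is a solution.

Conversely, given a solution, take the model from Lemma~\ref{lem:all} and make the new tests exact. Give each element the tile of its image under $(v,w)$, and let $S_i$ be the fibre of $(i,0)$. Since $H$ and $H'$ now hold only between elements with neighbouring images, the axioms are true.
\end{proof}

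\begin{theorem}\label{thm:lower}
For every $k\geq 2$, satisfiability and finite satisfiability of equality-free $\FL^k(\I)$ are $(k-1)$-\Nexp-hard.
\end{theorem}
\begin{proof}
We have already dealt with $k=2$. For $k\geq 3$, conjoin the sentence of Lemma~\ref{lem:tiling} with
\[
\I x(E(x),\neg E(x))\land\neg\I x(E(x),\top),
\]
where $E$ is fresh. This conjunct can be satisfied over every finite domain of even size. It has no infinite model, since two halves of equal size of an infinite set are as large as the whole set.
\end{proof}

\begin{corollary}
For every $k\geq 2$, satisfiability and finite satisfiability of $\FL^k(\I)$ and of $\FL^k(\cP)$ are $(k-1)$-\Nexp-complete.
\end{corollary}

\section{Other Presburger quantifiers}

We now show that, over finite structures, any non-periodic Presburger quantifier can take the place of $\I$. The idea is to use the quantifier to single out one particular cardinality $t$. Two disjoint copies are not needed to compare sets $Y$ and $Y'$: they have the same size if a set disjoint from both completes each of them to size $t$.

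Fix a non-periodic $Q\in\cP$, and let $S\subseteq\N^d$ be its set of vectors of cell sizes. Write $S$ as a Boolean combination of $h$ linear inequalities and some congruences modulo a common number $q\geq 1$. Given coordinates $i\neq j$, we call $z\in\N^d$ \textbf{critical} if exactly one of $z+qe_i$ and $z+qe_j$ belongs to $S$. The \textbf{depth} of $z$ is $\min(z_i,z_j)$. A \textbf{line} is the set of all vectors with a prescribed sum $z_i+z_j$ and prescribed values of the other coordinates. We order the vectors of a line by $z_i$.

\begin{lemma}\label{lem:critical}
There are coordinates $i\neq j$ and constants $M_0$ and $c\geq s\geq 1$ with the following properties.
\begin{enumerate}
\item A line that contains a critical vector of depth at least $M_0$ contains at most $c$ critical vectors.
\item For every $M$ there is a line with exactly $c$ critical vectors, the $s$-th of which has depth at least $M$.
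\end{enumerate}
\end{lemma}
\begin{proof}
We claim that for some $i\neq j$ there are critical vectors of arbitrarily large depth. Suppose not. Then there is $M$ such that, for all $i\neq j$,
\[
z+qe_i\in S\iff z+qe_j\in S\qquad\text{whenever } z_i,z_j\geq M.
\]
Consider a vector $z$ with $z_i\geq M$. As long as another coordinate is at least $M+q$, we can move $q$ units from it to the coordinate $i$ without affecting membership in $S$. The same moves apply to $z+q'e_i$ for any $q'\geq 0$. Thus, in comparing $z$ with $z+q'e_i$, we may assume that all other coordinates are below $M+q$. There are finitely many choices of $i$ and of these other coordinates, and for each choice the set of values $z_i$ with $z\in S$ is ultimately periodic. Let $q'\geq M$ be a multiple of all the periods that exceeds all the thresholds. Then $q'$ witnesses that $Q$ is periodic, a contradiction.

Fix $i\neq j$ as in the claim. Next we show that every line contains at most $hq$ critical vectors. The vectors $z+qe_i$ and $z+qe_j$ satisfy the same congruences, so if $z$ is critical, they disagree on one of the inequalities. When $z$ runs through a line and $t=z_i$, we can write $z+qe_j=u(t)$ and $z+qe_i=u(t+q)$ for an affine function $u$. The truth value of an inequality at $u(t)$ changes at most once as $t$ grows. Hence it differs at $u(t)$ and $u(t+q)$ for at most $q$ values of $t$.

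Let $c(M)$ be the largest number of critical vectors on a line that has a critical vector of depth at least $M$. This function is non-increasing and satisfies $1\leq c(M)\leq hq$. So it has a constant value $c$ from some $M_0$ on, which gives the first property. For each $M\geq M_0$ there is a line with exactly $c$ critical vectors, one of which has depth at least $M$. Some position $s\leq c$ of this vector occurs for infinitely many $M$, which gives the second property.
\end{proof}

\begin{theorem}\label{thm:nonperiodic}
Let $Q$ be a Presburger quantifier that is not periodic. For every $k\geq 2$, finite satisfiability of $\FL^k(Q)$ is $(k-1)$-\Nexp-complete.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}, and for $k=2$ the lower bound holds without $Q$. Let $k\geq 3$, and let $\varphi$ be a sentence given by Lemma~\ref{lem:tiling}. We construct a sentence $\varphi'\in\FL^k(Q)$ that has a finite model if and only if $\varphi$ does. Take $i,j,M_0,c,s$ from Lemma~\ref{lem:critical}.

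The sentence $\varphi'$ states that fresh unary predicates $G$, $Z$ and $Z_l$, for $l\neq i,j$, partition the domain, and that $|G|=q$. The latter is expressible with equality, by writing $G$ as a disjoint union of $q$ singletons. In a finite model these predicates determine the line with $z_i+z_j=|Z|$ and $z_l=|Z_l|$. Call a set $X\subseteq Z$ critical if the vector on this line with $z_i=|X|$ is critical.

Criticality of $X$ is expressed by the exclusive or of two applications of $Q$. In both of them the $l$-th cell is $Z_l$ for $l\neq i,j$. The cells $i$ and $j$ are $X\cup G$ and $Z\setminus X$ in the first application, and $X$ and $(Z\setminus X)\cup G$ in the second. The arguments of $Q$ are the appropriate unions of cells. These formulas are fluted also when $X$ is the set $\{x_2\mid X(x_1,x_2)\}$ given by a binary symbol.

The sentence $\varphi'$ further states the following.
\begin{enumerate}
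\item Some critical set $X_0\subseteq Z$ satisfies $|X_0|\geq M_0$ and $|Z\setminus X_0|\geq M_0$.
\item A fresh predicate $U\subseteq Z$ is non-empty, and the conjuncts of $\varphi$ that do not contain $\I$ hold when relativized to $U$.
\item For each conjunct $\forall x_1\I x_2(\gamma,\gamma')$ of $\varphi$ and each $x_1\in U$, let $Y$ and $Y'$ be the subsets of $U$ defined by $\gamma$ and $\gamma'$. There are a set $C$ disjoint from $Y\cup Y'$ and two chains
\[
X_1\subsetneq\dots\subsetneq X_c,\qquad X'_1\subsetneq\dots\subsetneq X'_c
\]
of critical subsets of $Z$ such that $X_s=C\cup Y$ and $X'_s=C\cup Y'$.
\end{enumerate}
The sets in the third condition depend on $x_1$ and are given by fresh binary symbols. Inclusions and disjointness are expressed by $\forall x_2$, and strictness by $\exists x_2$. Thus $\varphi'$ is fluted, and it is computable in polynomial time.

Consider a finite model of $\varphi'$. By the first condition and Lemma~\ref{lem:critical}, critical sets have at most $c$ different sizes. Each chain in the third condition therefore lists all these sizes in increasing order. It follows that $|X_s|=|X'_s|$, and hence $|Y|=|Y'|$. So the substructure on $U$ is a model of $\varphi$.

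Conversely, suppose that $\varphi$ has a finite model, and let $M\geq M_0$ be at least its size. Take a line with exactly $c$ critical vectors whose $s$-th critical vector has depth at least $M$, and let $t$ be the $i$-th coordinate of that vector. Choose $G$, $Z$ and the sets $Z_l$ according to this line, so that $t\geq M$ and $|Z|-t\geq M$. Place the model of $\varphi$ on a subset $U$ of $Z$, and let $X_0$ be any subset of $Z$ of size $t$.

It remains to satisfy the third condition. There we have $|Y|=|Y'|=y$ for some $y\leq M$. The set $Z\setminus(Y\cup Y')$ has at least $|Z|-2y\geq t-y\geq 0$ elements, so it has a subset $C$ of size $t-y$. Both $C\cup Y$ and $C\cup Y'$ have size $t$, and each of them extends to a chain of sets of the $c$ critical sizes in which it is the $s$-th member.
\end{proof}

\section{Conclusion}

We have seen that fluted logic tolerates exactly the same monadic quantifiers as one-variable logic with $\exists^{=1}$. For Presburger quantifiers each additional variable costs exactly one exponential, and over finite structures any single non-periodic quantifier already incurs the full cost.

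Two questions seem natural to us. The proof of Theorem~\ref{thm:nonperiodic} uses equality and finiteness, and we do not know which individual Presburger quantifiers attain the upper bound without them. Also, Corollary~\ref{cor:arith} gives decidable logics beyond Presburger arithmetic, such as the one with divisibility, and their exact complexity for a fixed number of variables remains to be determined.

\end{document}
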